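\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\title[Vanishing Taylor Coefficients]{Vanishing Taylor Coefficients of Elliptic and Abelian Functions}
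\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be the restriction of an algebraic function on a complex semi-abelian variety to a one-parameter subgroup, expanded at a point where the algebraic function is holomorphic. We prove that the indices of the vanishing Taylor coefficients of $f$ form finitely many arithmetic progressions, together with a set having $O(\log^* N)$ elements below $N$. This is a Skolem--Mahler--Lech theorem, up to an iterated logarithm, for a class of nonlinear differential equations. It applies to elliptic functions, abelian functions and quotients of exponential polynomials. For elliptic functions of the second kind with multipliers of infinite order, we show that the exceptional set is finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a power series $f=\sum a_nt^n/n!$ with complex coefficients, let
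\[
Z(f)=\{n\in\N : a_n=0\}.
\]
The theorem of Skolem, Mahler and Lech \cite{Lech} says that if $f$ is a rational function or an exponential polynomial, then $Z(f)$ is the union of a finite set and finitely many arithmetic progressions. In his list of problems on algebraic differential equations, Rubel \cite{Rubel} asked whether this holds for every solution of a linear differential equation with polynomial coefficients. B\'ezivin \cite{Bezivin} and Methfessel \cite{Meth} proved the statement with ``finite set'' replaced by ``set of density zero''. Bell, Burris and Yeats \cite{BBY} obtained finiteness under hypotheses on the extreme coefficients of the associated recurrence.

One can ask the same question for nonlinear equations. At a singular point the answer is negative, as the theta series $\sum t^{n^2}$ shows. At a regular point the first examples are $\tan(z_0+t)$ and $\wp(z_0+t)$, and the results above say nothing about them. Those results use a linear recurrence of finite order for the coefficients, which cannot exist for a function with infinitely many poles. The poles nearest to the origin do give an asymptotic formula. But there may be several of them, with transcendental ratios, and no general lower bound is available for the resulting power sum.

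In this paper we treat the functions that come from semi-abelian varieties, that is, from extensions of abelian varieties by tori. We say that $f$ is of \emph{semi-abelian type} if
\begin{equation}\label{eq:type}
f(t)=\phi\bigl(t,\exp_S(tv)\bigr).
\end{equation}
Here $S$ is a complex semi-abelian variety, $v\in\Lie S$, and $\phi$ is a holomorphic germ at the origin of $\A^1\times S$ which is algebraic over the field of rational functions. These series form a differential ring containing all algebraic power series.

Call a set $Z\subset\N$ \emph{sparse} if there is $c>1$ such that $n'\ge c^{\,n}$ whenever $n<n'$ lie in $Z$ and $n$ is large enough. A sparse set has $O(\log^*N)$ elements below $N$, where $\log^*N$ is the number of times the logarithm must be applied to $N$ to reach a number at most $1$. The \emph{sections} of $f$ are the series
\[
f_{r,M}=\sum_{n\equiv r \bmod M}a_nt^n/n!.
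\]
Our main results are as follows.

\begin{mainthm}\label{A}
Let $f$ be of semi-abelian type. There is an integer $M\ge1$ such that, for every residue $r$, either $f_{r,M}$ is algebraic over $\C(t)$ or $Z(f)\cap(r+M\Z)$ is sparse. \emph{[\S\ref{S5}]}
\end{mainthm}

\begin{mainthm}\label{B}
Suppose that the germ $\phi$ in \eqref{eq:type} is rational, or that it does not depend on $t$. Then $Z(f)$ is a finite union of arithmetic progressions and sparse sets. In particular, outside finitely many progressions contained in $Z(f)$, only $O(\log^*N)$ of the first $N$ coefficients vanish. \emph{[\S\ref{S5}]}
\end{mainthm}

No hypothesis is made on the field of definition, on the endomorphisms of $S$, or on the existence of primes of ordinary reduction.

These theorems fall short of the full Skolem--Mahler--Lech property, because we do not prove that the sparse sets are finite. The obstruction is described in Remark~\ref{R:liouville}. We also say nothing new about the algebraic sections in Theorem~\ref{A}, which belong to Rubel's original question. We do obtain the full property for elliptic functions of the second kind.

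\begin{mainthm}\label{C}
Let $\Gamma\subset\C$ be a lattice and let $\rho\colon\Gamma\to\C^\times$ be a character of infinite order. Let $f$ be a meromorphic function on $\C$, holomorphic at $0$, such that $f(t+w)=\rho(w)f(t)$ for all $w\in\Gamma$. Then $Z(f)$ is the union of a finite set and finitely many arithmetic progressions. \emph{[\S\ref{S6}]}
\end{mainthm}

The following weaker alternative holds for arbitrary differential systems.

\begin{mainthm}\label{D}
Let $P_1,\dots,P_d,\phi\in\Z_p[[X_1,\dots,X_d]]$. Let $y(t)$ be the formal solution of $y_i'=P_i(y)$ with $y(0)=0$, and write $\phi(y(t))=\sum a_nt^n/n!$. There is $M\ge 1$ such that, on each residue class modulo $M$, either $a_n\to0$ in $\Z_p$ or the set of $n$ with $a_n=0$ is sparse. \emph{[\S\ref{S6}]}
\end{mainthm}

We now describe the proof of Theorem~\ref{A}. After embedding the data in $\Z_p$, we split $\phi$ under translation by the $p$-torsion of the formal group of $S$. This gives a finite sum
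\[
f(t)=\sum_\lambda g_\lambda(t)e^{\lambda t}
\]
in which every $g_\lambda$ converges on the open unit disc. On a suitable progression, the coefficients of such a sum are, after rescaling, a $p$-adic analytic function of $n$ plus an exponentially small error. This forces the zeros to be sparse, unless the whole section converges on the open unit disc.

The main step is to understand this last case. The modulus $M$ depends on $p$, so one cannot simply take $p$ large with respect to the section. We write the section as the restriction of an algebraic function on a subgroup of $\A^1\times S^M$, and study its polar and branch divisors. A divisor that is not a fibre over $\A^1$ would have to come from at least $p$ different pairs, each consisting of a factor of $S^M$ and a singular divisor of $\phi$. The number of possible pairs is bounded by counting roots of unity in finitely many number fields that do not depend on $p$.

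Several of the tools have a long history. Congruences for the coefficients of elliptic functions go back to Carlitz \cite{Carlitz}. Their explanation by characters of a formal group is due to Katz \cite{Katz}, and was developed into a Fourier theory by Schneider and Teitelbaum \cite{ST}. The separation of the functions $f(\zeta t)$, for roots of unity $\zeta$, is an idea of Sinnott \cite{Sinnott}, who used it for rational functions on $\mathbb G_m$ in characteristic $p$. Gillard \cite{Gillard} and Schneps \cite{Schneps} adapted it to elliptic curves with complex multiplication. Proposition~\ref{P:rigid} is a statement of this kind in characteristic zero, for algebraic functions on any semi-abelian variety. In \S\ref{S6} we interpolate the powers of a connection from a congruence $\nabla^M\equiv1$, as is done for the Gauss--Manin connection in \cite{AI} and \cite{Kazi}.

\subsection{Application to classical functions}
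Theorem~\ref{B} applies to the following series.
\begin{enumerate}
\item A quotient $\sum P_i(t)e^{\alpha_it}\big/\sum Q_j(t)e^{\beta_jt}$ of exponential polynomials whose denominator does not vanish at $0$. Here $S$ is a torus and $\phi$ is rational.
\item A germ holomorphic at $0$ and algebraic over $\C(e^{\alpha t})$ or over $\C(\wp(t))$. Here $S$ has dimension one, so $\exp_S$ is a local isomorphism. By Weierstrass's classification, this covers every transcendental function with an algebraic addition theorem, at every point where it is holomorphic.
\item The restriction of an abelian function to a line, expanded at a point outside the polar divisor. This includes the trajectories of algebraically completely integrable systems on their regular invariant tori.
\end{enumerate}

\section{The setup}\label{S2}

\noindent\textbf{Notation.} For a prime $p$, the absolute value of $\C_p$ is normalized by $|p|=p^{-1}$, and $\cO$ is its valuation ring. Put $\omega=|p|^{1/(p-1)}$, so that $|n!|^{1/n}\to\omega$. We use the formula
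\begin{equation}\label{eq:section}
f_{r,M}(t)=\frac1M\sum_{\zeta^M=1}\zeta^{-r}f(\zeta t).
\end{equation}
In particular, sections of algebraic series are algebraic, and sections of rational series are rational. Finite sets and subsets of sparse sets are sparse. So is the image of a sparse set under $k\mapsto r+Mk$.

\subsection{Algebraic germs}
Let $V$ be a smooth irreducible complex variety with a base point. An \emph{algebraic germ} on $V$ is an element of the completed local ring at that point which is algebraic over $\C(V)$. Equivalently, it is the germ of a regular function on an \'etale neighbourhood of the point. Such germs converge, and they pull back to algebraic germs under pointed morphisms. By spreading out the \'etale neighbourhood, one sees that their Taylor coefficients in algebraic local coordinates lie in a finitely generated ring.

\begin{defn}
A prime divisor $D\subset V$ is \emph{singular} for an algebraic germ $\phi$ if $D$ ramifies in $\C(V)(\phi)$, or if $\phi$ has a pole at a place of this field above $D$.
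\end{defn}

There are finitely many singular divisors, and they depend only on the minimal polynomial of $\phi$.

\begin{lemma}\label{L:germ}
\begin{enumerate}
\item A singular divisor of a linear combination of algebraic germs is singular for one of them.
\item Let $\Pi\colon V'\to V$ be a smooth surjective pointed morphism. If $Y$ is singular for $\Pi^*\phi$, then the closure of $\Pi(Y)$ is a singular divisor of $\phi$.
\item An algebraic germ that vanishes on a Zariski dense formal curve through the base point is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because a compositum of extensions unramified at $D$ is unramified at $D$.

For (2), flatness shows that $\Pi(Y)$ is dense either in $V$ or in a prime divisor. Suppose it is not dense in a singular divisor. Then $\phi$ lies in a finite \'etale algebra over the local ring of $V$ at the generic point of $\Pi(Y)$. This property survives base change, so $Y$ is not singular.

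For (3), a nonzero germ satisfies an equation $\sum b_k\phi^k=0$, with the $b_k$ regular at the base point and $b_0\ne0$. If $\phi$ vanished on the curve, so would $b_0$.
\end{proof}

\subsection{Passage to the \texorpdfstring{$p$}{p}-adic numbers}
We use two standard results.

\begin{theorem}[Cassels \cite{Cassels}]\label{T:cassels}
A finitely generated subring of $\C$ embeds in $\Z_p$ for infinitely many primes $p$.
\end{theorem}

Such an embedding extends to an isomorphism of fields $\C\simeq\C_p$. Whenever we choose one, we use it to identify varieties and formal power series over the two fields.

\begin{theorem}[Amice \cite{Amice}]\label{T:amice}
If $b_j\in\C_p$ and $|b_j|=O(\theta^j)$ for some $\theta<1$, then $s\mapsto\sum_j b_j\binom sj$ is locally analytic on $\Z_p$.
\end{theorem}

For example, every $\alpha\in\cO^\times$ has a power with $|\alpha^M-1|<1$, and then $k\mapsto\alpha^{Mk}$ is locally analytic.

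\section{\texorpdfstring{$p$}{p}-adic interpolation of Taylor coefficients}\label{S3}

Let $\cA\subset\C_p[[t]]$ be the ring of series converging on the disc $|t|<1$. The series $e^{\lambda t}$ lies in $\cA$ exactly when $|\lambda|\le\omega$.

\begin{defn}
Let $\cE\subset\C_p[[t]]$ be the $\cA$-span of the series $e^{\lambda t}$ with $\lambda\in\cO$. Put
\[
\Lambda=\cO/\{\lambda:|\lambda|\le\omega\},\qquad \Lambda^\vee=\Hom(\Lambda,\mu_p).
\]
\end{defn}

Since $|p|\le\omega$, both $\Lambda$ and $\Lambda^\vee$ are vector spaces over $\F_p$.

\begin{lemma}\label{L:graded}
We have $\cE=\bigoplus_{\lambda\in\Lambda}\cA e^{\lambda t}$. Hence $\Lambda^\vee$ acts on $\cE$ by
\[
\epsilon\cdot(ge^{\lambda t})=\epsilon(\lambda)ge^{\lambda t},
\]
and the ring of invariants is $\cA$.
\end{lemma}

\begin{proof}
Suppose there is a relation $\sum_{i=1}^m g_ie^{\lambda_it}=0$, with nonzero $g_i$ in the fraction field of $\cA$ and with the $\lambda_i$ distinct in $\Lambda$. Take $m$ minimal, so that $m\ge2$. We may assume that $g_1=1$ and $\lambda_1=0$.

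Differentiation gives a shorter relation, so $g_2'=-\lambda_2g_2$. A pole of $g_2$ in the unit disc would be a pole of $g_2'/g_2$. Thus $g_2$ has no pole, and $g_2\in\cA$ by Weierstrass preparation on closed subdiscs. But $g_2$ is a nonzero multiple of $e^{-\lambda_2t}$, and $|\lambda_2|>\omega$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:gap}
Let $u\colon\Z_p\to\C_p$ be locally analytic, and let $(b_k)$ be a sequence with $|b_k-u(k)|=O(\theta^k)$ for some $0<\theta<1$. There is a power $P$ of $p$ such that, on each residue class modulo $P$, either $u$ vanishes identically or the set of $k$ with $b_k=0$ is sparse.
\end{lemma}

\begin{proof}
A nonzero analytic function on a closed disc has finitely many zeros. So we can choose $P$ such that, on each class, $u$ is either identically zero or has at most one zero.

If there is no zero, then $|u|$ is bounded below on the class, and finitely many $b_k$ vanish. If there is a zero $\kappa$, of order $e$, then $|u(k)|\ge C|k-\kappa|^e$ on the class for some $C>0$. Hence $b_k=0$ implies $|k-\kappa|=O(\theta^{k/e})$. For two such indices $k<k'$ we get
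\[
\frac1{k'}\le|k'-k|=O(\theta^{k/e}).\qedhere
\]
\end{proof}

\begin{prop}\label{P:interp}
Let $f\in\cE$. There is $M\ge1$ such that, for each $r$, either $f_{r,M}\in\cA$ or $Z(f)\cap(r+M\Z)$ is sparse. The same then holds for every multiple of $M$.
\end{prop}

\begin{proof}
Write $f=g_0+\sum_{i\ge1} g_ie^{\lambda_it}$ with $g_i\in\cA$ and $|\lambda_i|>\omega$. For $g=\sum b_jt^j\in\cA$ and $|\lambda|>\omega$, the $n$-th derivative of $ge^{\lambda t}$ at $0$ is
\[
\lambda^n\sum_j b_j\,j!\,\lambda^{-j}\binom nj.
\]
We have $\limsup|b_j\,j!\,\lambda^{-j}|^{1/j}\le\omega/|\lambda|<1$. By Theorem~\ref{T:amice}, the sum over $j$ is a locally analytic function of $n$.

Choose $\nu_1,\dots,\nu_m$ representing the distinct absolute values of the $\lambda_i$, with $|\nu_1|>\dots>|\nu_m|$. Choose $M_0$ such that $|(\lambda_i/\nu_l)^{M_0}-1|<1$ whenever $|\lambda_i|=|\nu_l|$. For $n=r+M_0k$ we obtain
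\[
f^{(n)}(0)=\sum_{l=1}^m\nu_l^{\,n}\,u_{r,l}(k)+g_0^{(n)}(0),
\]
where the $u_{r,l}$ are locally analytic. After multiplying $M_0$ by a power of $p$, we may assume that each $u_{r,l}$ is given by one convergent power series on $\Z_p$.

Fix $r$. If every $u_{r,l}$ is zero, then $f_{r,M_0}$ is a section of $g_0$ and lies in $\cA$. Otherwise let $l$ be the least index with $u_{r,l}\ne0$. Since $\limsup|g_0^{(n)}(0)|^{1/n}\le\omega<|\nu_l|$, we have
\[
\bigl|\nu_l^{-n}f^{(n)}(0)-u_{r,l}(k)\bigr|=O(\theta^k)
\]
for some $\theta<1$. The function $u_{r,l}$ does not vanish identically on any residue class, so Lemma~\ref{L:gap} applies. Both alternatives are preserved by refining the modulus, and we take a common refinement over all $r$.
\end{proof}

\begin{rem}\label{R:liouville}
The sparse set in Lemma~\ref{L:gap} is finite unless $u$ has a zero $\kappa$ with $0<|k-\kappa|\le e^{-ck}$ for some $c>0$ and infinitely many $k\in\N$. We do not know how to exclude such Liouville zeros for the functions that occur below. This is the only reason why Theorem~\ref{B} does not assert finiteness.
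\end{rem}

\section{Splitting along a one-parameter subgroup}\label{S4}

In this section $S$ is a semi-abelian scheme over $\Z_p$, and $v\in\Lie S$ is an integral tangent vector. Let $\hat S$ be the formal group, with coordinates $X=(X_1,\dots,X_g)$, and let $\partial$ be the invariant derivation attached to $v$. The formal curve $\gamma(t)=\exp_S(tv)$ has coordinates
\[
\sum_{n\ge1}(\partial^nX_i)(0)\,\frac{t^n}{n!}.
\]
Since $p^n/n!\in p\Z_p$ for $n\geq1$,
\begin{equation}\label{eq:p}
[p]\gamma(t)=\gamma(pt)\in\bigl(p\,t\,\Z_p[[t]]\bigr)^g.
\end{equation}

Put $B=\cO[[t,X]]$, and write $\phi|_\gamma=\phi(t,\gamma(t))$ for $\phi\in B$. The formal group $\hat S$ has finite height. Let $T$ be the finite group of its $p$-torsion points over $\cO$. Translation by $c\in T$ defines an automorphism $\tau_c^*$ of $B$ fixing $t$.

The map $[p]^*\colon B\to B$ is finite free, and its trace satisfies
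\begin{equation}\label{eq:trace}
\sum_{c\in T}\tau_c^*\phi=[p]^*\Tr(\phi).
\end{equation}
We also use Cartier duality in the form given by Tate \cite[\S\S2, 4]{Tate}:
\[
\Hom_{\cO}(\hat S,\hat{\mathbb G}_m)\simeq\Hom(T_p\hat S,\Z_p(1)).
\]
Thus each character $\chi\colon T\to\mu_p$ is the restriction of a homomorphism $\psi_\chi\in1+(X)\cO[[X]]$, unique up to the $p$-th power of another homomorphism. We have
\[
\psi_\chi|_\gamma=e^{\lambda_\chi t},\qquad\lambda_\chi=(\partial\psi_\chi)(0)\in\cO.
\]
The class of $\lambda_\chi$ in $\Lambda$ depends only on $\chi$, and is additive in $\chi$.

\begin{defn}
For a root of unity $\zeta$ and $\epsilon\in\Lambda^\vee$, define $c_\zeta(\epsilon)\in T$ by
\[
\chi\bigl(c_\zeta(\epsilon)\bigr)=\epsilon(\zeta\lambda_\chi)\quad\text{for all }\chi.
\]
The map $c_\zeta\colon\Lambda^\vee\to T$ is a homomorphism.
\end{defn}

\begin{prop}\label{P:split}
Let $\phi\in B$ and $f=\phi|_\gamma$. For every root of unity $\zeta$ we have $f(\zeta t)\in\cE$, and
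\[
\epsilon\cdot f(\zeta t)=\bigl(\tau_{c_\zeta(\epsilon)}^*\phi\bigr)\big|_\gamma(\zeta t)\qquad(\epsilon\in\Lambda^\vee).
\]
\end{prop}

\begin{proof}
Put $h_\chi=(\#T)^{-1}\Tr(\phi\psi_\chi^{-1})\in B[1/p]$. By \eqref{eq:trace},
\[
\psi_\chi\cdot[p]^*h_\chi=(\#T)^{-1}\sum_{c\in T}\chi(c)^{-1}\tau_c^*\phi.
\]
Fourier inversion on $T$ gives $\tau_c^*\phi=\sum_\chi\chi(c)\,\psi_\chi\cdot[p]^*h_\chi$. By \eqref{eq:p}, the series $g_\chi(t)=h_\chi(t,\gamma(pt))$ has bounded coefficients, so it lies in $\cA$. Therefore
\[
(\tau_c^*\phi)|_\gamma(\zeta t)=\sum_\chi\chi(c)\,g_\chi(\zeta t)\,e^{\zeta\lambda_\chi t}.
\]
Compare the cases $c=0$ and $c=c_\zeta(\epsilon)$.
\end{proof}

The next lemma holds for every type of good reduction, including supersingular reduction.

\begin{lemma}\label{L:nontrivial}
Let $q\colon S\to Q$ be a homomorphism of semi-abelian schemes over $\Z_p$ with $dq(v)\not\equiv0\bmod p$. Then $q\circ c_\zeta\ne0$ for every root of unity $\zeta$.
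\end{lemma}

\begin{proof}
Let $Y=(Y_l)$ be coordinates on $\hat Q$, and put $y_l=(q^*Y_l)|_\gamma$. Suppose $q\circ c_\zeta=0$. Then $q^*Y_l$ is fixed by every $\tau^*_{c_\zeta(\epsilon)}$. Proposition~\ref{P:split} and Lemma~\ref{L:graded} give $y_l\in\cA$.

For $0<R<1$, let $m(R)$ be the largest Gauss norm of the $y_l$ at radius $R$. This function is continuous and tends to $0$ with $R$. The linear term of $y$ is $dq(v)t$, so $m(R)\ge R$. Hence $m$ takes every value in $(0,1)$.

Since $\hat Q$ has finite height, there is $N$ such that each $Y_l^N$ lies in the ideal $(p,[p]^*Y)$ of $\Z_p[[Y]]$. If $m(R)<1$, we may substitute $y$ for $Y$ and take norms at radius $R$. By \eqref{eq:p} for $Q$, this gives $m(R)^N\le|p|$. So $m$ omits the interval $(|p|^{1/N},1)$, which is a contradiction.
\end{proof}

\section{Series of semi-abelian type}\label{S5}

Let $f$ be as in \eqref{eq:type}, and put $\gamma(t)=\exp_S(tv)$. After replacing $S$ by a semi-abelian subvariety and restricting $\phi$, we may assume that $\gamma$ is Zariski dense. This preserves both hypotheses of Theorem~\ref{B}.

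\subsection{The choice of the prime}
Call a prime divisor \emph{vertical} if it is a fibre of the projection to $\A^1$. Let $D_1,\dots,D_m\subset\A^1\times S$ be the singular divisors of $\phi$ that are not vertical. The group $S$ acts by translation on the second factor. Let $S_j\subsetneq S$ be the stabilizer of $D_j$, and put
\[
q_j\colon S\to Q_j=S/S_j,\qquad v_j=dq_j(v).
\]
Each $Q_j$ is a nonzero semi-abelian variety, and $v_j\ne0$ because $\gamma$ is dense. Define
\[
k_j=\{\kappa\in\C:\ d\alpha(v_j)=\kappa v_j\text{ for some }\alpha\in\End(Q_j)\otimes\Q\}.
\]
This is a finite-dimensional $\Q$-subalgebra of $\C$, hence a number field. Let $w_j$ be the number of roots of unity in $k_j$.

Choose a finitely generated ring $R\subset\C$ with the following properties:
\begin{enumerate}
\item $S$ and the $Q_j$ extend to semi-abelian schemes over $R$, with algebraic coordinates along the zero section, and the $q_j$ extend to homomorphisms;
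\item $v$ is defined over $R$, and one coordinate of each $v_j$ is a unit of $R$;
\item $\phi\in R[[t,X]]$.
\end{enumerate}
By Theorem~\ref{T:cassels} we can embed $R$ in $\Z_p$ for a prime
\begin{equation}\label{eq:large}
p>w_1+\dots+w_m.
\end{equation}
Identify $\C$ with $\C_p$ accordingly. Then $f\in\cE$ by Proposition~\ref{P:split}.

For $c\in T$, the series $\tau_c^*\phi$ is again an algebraic germ. To see this, take an affine open $V\subset S_{\Z_p}$ containing the zero section. Scale the minimal equation of $\phi$ so that its coefficients are regular on $(\A^1\times V)_{\C_p}$. Their expansions lie in $B[1/p]$, where $\tau_c^*$ acts on them as algebraic translation by $c$. So $\tau_c^*\phi$ satisfies the translated equation. Its non-vertical singular divisors are therefore the $D_j-c$.

\subsection{Sections that converge on the unit disc}
In the following proposition the modulus $M$ is arbitrary. In particular it may depend on $p$.

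\begin{prop}\label{P:rigid}
If $f_{r,M}\in\cA$, then
\[
f_{r,M}(t)=\sum_l A_l(t)e^{\mu_lt}
\]
for finitely many $\mu_l\in\C$ and algebraic power series $A_l$. The $A_l$ can be taken rational if $\phi$ is rational, and constant if $\phi$ does not depend on $t$.
\end{prop}

\begin{proof}
Let $H\subset S^M$ be the Zariski closure of $\tilde\gamma(t)=(\gamma(\zeta t))_{\zeta^M=1}$. It is a semi-abelian variety, and each projection $\pi_\zeta\colon H\to S$ is surjective. The curve $(t,\tilde\gamma(t))$ is Zariski dense in $\A^1\times H$, because $\mathbb G_a$ and $H$ have no nontrivial common quotient. The maps
\[
\Pi_\zeta\colon\A^1\times H\to\A^1\times S,\qquad(t,x)\mapsto(\zeta t,\pi_\zeta x),
\]
are smooth and surjective. For $\epsilon\in\Lambda^\vee$, consider the algebraic germs
\[
F=\frac1M\sum_\zeta\zeta^{-r}\,\Pi_\zeta^*\phi,
\qquad
F_\epsilon=\frac1M\sum_\zeta\zeta^{-r}\,\Pi_\zeta^*\tau^*_{c_\zeta(\epsilon)}\phi.
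\]
By \eqref{eq:section} and Proposition~\ref{P:split}, their restrictions to the curve are $f_{r,M}$ and $\epsilon\cdot f_{r,M}$. These agree because $f_{r,M}\in\cA$. By Lemma~\ref{L:germ}(3),
\begin{equation}\label{eq:F}
F=F_\epsilon\quad\text{for all }\epsilon\in\Lambda^\vee.
\end{equation}

We claim that every singular divisor of $F$ is vertical. Suppose that $Y$ is one that is not. For each pair $(\zeta,j)$, let $\Omega_{\zeta,j}$ be the set of $\epsilon$ for which
\[
\overline{\Pi_\zeta(Y)}=D_j-c_\zeta(\epsilon).
\]
By \eqref{eq:F} and Lemma~\ref{L:germ}(1),(2), these sets cover $\Lambda^\vee$. If $\epsilon,\epsilon'\in\Omega_{\zeta,j}$, then $c_\zeta(\epsilon)-c_\zeta(\epsilon')\in S_j$. So $\Omega_{\zeta,j}$ lies in a single coset of $\ker(q_j\circ c_\zeta)$. This kernel has finite index, and the index is at least $p$ by Lemma~\ref{L:nontrivial}. Counting in a finite quotient of $\Lambda^\vee$, we see that at least $p$ of the sets $\Omega_{\zeta,j}$ are nonempty.

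We now bound their number from above. Let $K$ be the identity component of the stabilizer of $Y$ in $H$. Suppose that $\Omega_{\zeta,j}\ne\emptyset$. Then $Y$ is a component of the preimage under $\Pi_\zeta$ of a translate of $D_j$. The identity component of $\ker(q_j\pi_\zeta)$ preserves this preimage, and hence preserves each component. Conversely, if $h\in H$ stabilizes $Y$, then $\pi_\zeta(h)$ stabilizes $D_j$. Thus $K$ is the identity component of $\ker(q_j\pi_\zeta)$, and $q_j\pi_\zeta$ induces an isogeny
\[
\beta_{\zeta,j}\colon H/K\to Q_j.
\]
Its differential sends the image of $\tilde\gamma'(0)$ to $\zeta v_j$.

If $\Omega_{\zeta',j}$ is also nonempty, then $\beta_{\zeta',j}\beta_{\zeta,j}^{-1}\in\End(Q_j)\otimes\Q$ multiplies $v_j$ by $\zeta'/\zeta$. Hence $\zeta'/\zeta\in k_j$. So at most $w_1+\dots+w_m$ of the sets are nonempty. This contradicts \eqref{eq:large} and proves the claim.

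Let $U\subset\A^1$ be the complement of the finitely many points below the singular divisors of $F$. By purity of the branch locus, $F$ is a regular function on a finite \'etale cover of $U\times H$. We have $\pi_1(U\times H)=\pi_1(U)\times\pi_1(H)$, so this cover is dominated by the product of a finite \'etale cover $U'\to U$ and an isogeny $[N]\colon H\to H$.

The regular functions on $H$ factor through its largest affine quotient \cite[Theorem 1]{Brion}. That quotient is a torus, so they are spanned by characters. Therefore, for $t$ in a small disc of $U$ close to $0$ and for small $z\in\Lie H$,
\[
F(t,\exp_Hz)=\sum_lA_l(t)e^{\ell_l(z)}.
\]
Here the $\ell_l$ are distinct linear forms and the $A_l$ are branches of algebraic functions. By linear independence of the $e^{\ell_l}$, each $A_l$ is a linear combination of functions $F(t,\exp_Hz_i)$ with fixed small $z_i$. Hence $A_l$ extends holomorphically to $t=0$, and the identity holds near the origin. Substituting $z=t\tilde\gamma'(0)$ gives the formula.

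If $\phi$ is rational, no cover is needed and the $A_l$ are rational. If $\phi$ does not depend on $t$, then neither do $F$ and the $A_l$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Apply Proposition~\ref{P:interp} to $f$. It remains to treat the residues $r$ for which $h=f_{r,M}$ lies in $\cA$. By Proposition~\ref{P:rigid}, we can write
\[
h=A_0+\sum_{l\ge1}A_le^{\mu_lt},\qquad\mu_l\ne0.
\]
The coefficients of the $A_l$, together with the numbers $\mu_l^{\pm1}$, lie in a finitely generated ring. Embed this ring in $\Z_{p'}$ for some prime $p'$, and let $\cA'$, $\cE'$ and $\Lambda'$ be the objects of \S\ref{S3} for $p'$. Then $h\in\cE'$.

Proposition~\ref{P:interp} gives a multiple $M'$ of $M$ with the following property. For each $r'\equiv r\bmod M$, either $Z(f)\cap(r'+M'\Z)$ is sparse, or $f_{r',M'}=h_{r',M'}$ lies in $\cA'$.

Consider the second case. Each $\zeta\mu_l$ is a unit, so it is nonzero in $\Lambda'$. By \eqref{eq:section} and Lemma~\ref{L:graded},
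\[
f_{r',M'}=(A_0)_{r',M'}.
\]
This series is algebraic. Taking a common multiple of the finitely many moduli $M'$ proves Theorem~\ref{A}.

Under either hypothesis of Theorem~\ref{B}, the series $A_0$ is rational. The classical Skolem--Mahler--Lech theorem then applies to its sections, and Theorem~\ref{B} follows. \qed

\section{\texorpdfstring{$p$}{p}-adic iteration of a derivation}\label{S6}

\subsection{Elliptic functions of the second kind}
We need the rank one case of Grothendieck's $p$-curvature conjecture. Over number fields it is due to D.~V. and G.~V. Chudnovsky \cite{CC}. The reduction of the general case to number fields is due to Andr\'e \cite{Andre}.

\begin{theorem}\label{T:CC}
Let $(L,\nabla)$ be a line bundle with connection on a smooth curve, defined over a finitely generated ring $R\subset\C$. Suppose that the $p$-curvature vanishes at every closed point of some nonempty open subset of $\Spec R$. Then the monodromy of $(L,\nabla)$ is finite.
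\end{theorem}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $f\ne0$. Let $E=\C/\Gamma$ and $\partial=d/dt$. Write $f=\psi f_0$, where $\psi$ is an elliptic function regular at $0$ and $f_0(0)=1$. The elliptic function $\eta=f_0'/f_0$ is regular at $0$. The operator $\nabla=\partial+\eta$ satisfies
\[
f^{(n)}(0)=(\nabla^n\psi)(0).
\]
It defines a connection without poles on the line bundle $L=\mathcal O_E(\operatorname{div}f_0)$. The horizontal sections are the multiples of $1/f_0$, so the monodromy is infinite.

Spread out these data over a finitely generated ring $R$, smooth over $\Z$, in such a way that $\partial$ generates the relative tangent bundle and $\psi,\eta\in R[[X]]$ for a coordinate $X$ along the zero section. By Theorem~\ref{T:CC}, there is a closed point of $\Spec R$ at which the $p$-curvature is nonzero. Let $\F_q$ be its residue field.

Over $\F_q$ we have $\partial^p=a\partial$ for a constant $a$. The $p$-curvature $\nabla^p-a\nabla$ is an endomorphism of a line bundle on a complete curve, so it is a constant $c\in\F_q^\times$. The class of $x$ is a unit in the finite ring $\F_q[x]/(x^p-ax-c)$. Hence $\nabla^M=1$ on $\F_q[[X]]$ for some $M\ge1$.

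Put $W=W(\F_q)$. The completion of $R$ at the chosen point is a power series ring over $W$. Countably many nonzero power series can be made simultaneously nonzero at a point with coordinates in $pW$. So $R\to\F_q$ lifts to an injection $R\to W$. On $W[[X]]$ we then have $\nabla^M\equiv1\bmod p$, and
\[
f^{(r+Mk)}(0)=\sum_j\binom kj\bigl((\nabla^M-1)^j\nabla^r\psi\bigr)(0).
\]
The coefficient of $\binom kj$ is divisible by $p^j$. By Theorem~\ref{T:amice}, the right side is a locally analytic function of $k\in\Z_p$. Its zero set is the union of a finite set and finitely many residue classes.
\end{proof}

\subsection{General systems}

\begin{proof}[Proof of Theorem \ref{D}]
Let $R=\Z_p[[X_1,\dots,X_d]]$ and $\partial=\sum P_i\,\partial/\partial X_i$, so that $a_n=(\partial^n\phi)(0)$. Let $J_m\subset R$ be the ideal generated by the monomials
\[
p^aX_1^{p\beta_1}\cdots X_d^{p\beta_d}\qquad\text{with}\quad 2a+\beta_1+\dots+\beta_d\ge m.
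\]
The ring $R$ is complete for this filtration, and $J_1J_m\subset J_{m+1}$. If $h\in J_m$, then $|h(0)|\le p^{-m/2}$.

Differentiating such a monomial $\xi$ produces a factor $p$, at the cost of at most one factor $X_i^p$. Hence $\partial\xi\in J_{m+1}$. It follows that $\partial J_m\subset J_m$, and that for every $h\in R$ and every polynomial $G$ over $\Z_p$,
\[
G(\partial)(\xi h)\equiv\xi\,G(\partial)h\pmod{J_{m+1}}.
\]
The ring $R/J_1$ is finite, so some positive power $\Theta=\partial^{M_0}$ acts on it as an idempotent. The congruence above then gives
\[
\Theta(\Theta-1)J_m\subset J_{m+1}\quad\text{for all }m.
\]

Consequently $R$ and the $J_m$ are modules over the completion of $\Z_p[\Theta]$ along $\Theta(\Theta-1)$. This completion is $\Z_p[[\Theta]]\times\Z_p[[\Theta-1]]$. We obtain a decomposition $R=R'\oplus R''$ compatible with the filtration. On $R'$ the operator $\Theta-1$ is invertible, so $\Theta$ raises the filtration by one. In the same way, $\Theta-1$ raises the filtration by one on $R''$.

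Write $\partial^r\phi=\phi'+\phi''$ according to this decomposition, and put
\[
u_r(k)=\sum_j\binom kj\bigl((\Theta-1)^j\phi''\bigr)(0).
\]
This function is locally analytic by Theorem~\ref{T:amice}, and
\[
|a_{r+M_0k}-u_r(k)|=|(\Theta^k\phi')(0)|\le p^{-k/2}.
\]
Now apply Lemma~\ref{L:gap}. On the classes where $u_r$ vanishes identically we have $a_n\to0$, and on the other classes the zeros are sparse.
\end{proof}

\end{document}
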